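\documentclass[epj-spec]{svjour}
\usepackage{amsmath}

\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Dsl}{D\!\!\!\!/\,}
\def\xb{\overline{x}}
\def\tb{\bar{\tau}}
\def\ub{\bar{u}}
\def\als{\alpha_s}
\def\gev{\,{\rm GeV}}
\def\mev{\,{\rm MeV}}
\def\Tr{\mbox{Tr}}
\def\re{\mbox{Re}\,}
\def\im{\mbox{Im}\,}

\begin{document}
\title{Nucleon sigma term and spin effects in light meson production.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{The handbag approach gives a phase of about $3^\circ$
between the transverse and longitudinal amplitudes of $\rho^0$
electroproduction, ten times less than HERMES observes. We show that
the twist-3 scalar GPD adds to both amplitudes real terms which are
normalized by the nucleon sigma term, and we calculate them in closed
form. They give the observed sign of the phase, its growth with $Q^2$
and its decrease with energy. With no adjusted parameter, the phase is
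estimated at $20^\circ$--$40^\circ$ for HERMES. A large shift of the
$A_{UT}$ asymmetry follows and is a severe test of the mechanism.}
\maketitle

\section{Introduction}

In this paper, we study the relative phase $\delta_{LT}$ of the two
helicity conserving amplitudes of vector meson electroproduction,
${\cal M}_L={\cal M}_{0+,0+}$ (LL) and ${\cal M}_T={\cal M}_{++,++}$
(TT). In the handbag approach of Goloskokov and Kroll
\cite{gk06,gk07}, summarized in \cite{gol}, both are convolutions of
the same twist-2 generalized parton distributions (GPDs) with hard
amplitudes of the modified perturbative approach (MPA). The cross
sections and most spin density matrix elements (SDME) are reproduced,
but the phase comes out at $2^\circ$--$3^\circ$.

For $\rho^0$ production HERMES finds a positive phase of
$(26.4\pm2.3\pm4.9)^\circ$ at $W\simeq5\gev$ \cite{hermes09}. The
beam-polarized SDME of COMPASS give $(12.9\pm2.1\pm0.8)^\circ$ at
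$W\simeq10\gev$ \cite{compass}. Moreover, the HERMES data on the ratio
$t_{11}={\cal M}_T/{\cal M}_L$ behave as \cite{hermes11}
\begin{equation}\label{fit}
\re t_{11}\simeq \frac{1.1\gev}{Q},\qquad
\im t_{11}\simeq 0.34\,\frac{Q}{\rm GeV},
\end{equation}
while $1/Q$ was expected for both parts. The phase problem is left
open in \cite{gol}. The transversity GPDs \cite{gk13} and the pion
pole \cite{gk14}, which were added later, feed other amplitudes, and
twist-3 calculations in the high energy limit \cite{bous} keep only
gluon exchange. We know of no explanation of (\ref{fit}).

We find that a contribution of the same order in $1/Q$ as the TT
amplitude of \cite{gol} has been omitted. It combines the leading
twist distribution amplitude of a transversely polarized meson with
the twist-3 scalar GPD of the proton. It is real, independent of
energy, and enhanced by the ratio of the pion--nucleon sigma term
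$\sigma_{\pi N}$ to the light quark mass $m_q$. We derive it, together
with its twist-4 partner in the LL amplitude, at lowest order in
$\als$ and in the Wandzura--Wilczek approximation.

The idea has several precursors. Chirally enhanced terms are familiar
from meson form factors \cite{gt,cz}; the closest calculation is that
of the $\pi V$ transition form factor in \cite{cz}. In \cite{gk09} a
twist-3 pion wave function is combined with a twist-2 chiral-odd GPD,
and here the roles of meson and target are reversed. Scalar exchange
with a phenomenological strength has been used for the low energy
$\rho^0$ cross section in Regge models \cite{laget} and as a
$D$-term-like addition to the GPD $H$ \cite{guidal}. To our knowledge,
the sigma-term amplitudes and their relation to $\delta_{LT}$ are new.

\section{Scalar GPD and sigma-term amplitudes in the handbag approach}

Let $q$ and $v$ be the photon and meson momenta, and $D=p-p'=v-q$ the
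momentum given up by the proton. In the hard subprocess we neglect
$t/Q^2$ and $m_V^2/Q^2$, so that $v^2=D^2=0$ and $2v\cdot D=Q^2$.
Instead of the parton momentum fraction $\xb$ we use
$u=(\xb+\xi)/2\xi$, where $\xi$ is the skewness, and we write
$\ub=1-u$. The quark in the meson carries the fraction $\tau=1-\tb$.

For each flavor, consider the matrix elements
\begin{equation}
O(z)=\langle p'|\bar\psi(-z)\psi(z)|p\rangle,\qquad
O_{\mu\nu}(z)=\langle p'|\bar\psi(-z)\sigma_{\mu\nu}\psi(z)|p\rangle ,
\end{equation}
with a gauge link implied. The local limit is the scalar form factor,
$O(0)=S$. For the proton helicity non-flip amplitude at small $\xi$
and $t$, neglecting the small isovector part, we have
\begin{equation}\label{S}
S_u=S_d=m\,\sigma_{\pi N}/m_q ,
\end{equation}
where $m$ is the proton mass. The Dirac equations for the two fields,
with $\gamma_\nu\gamma_\mu=g_{\nu\mu}-i\sigma_{\nu\mu}$, give the
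relations \cite{bf}
\begin{equation}\label{eom}
D_\nu O=-\frac{\partial}{\partial z_\mu}O_{\nu\mu}+\dots,\qquad
\frac{\partial}{\partial z^\nu}O=D^\mu O_{\nu\mu}+\dots\,.
\end{equation}
The dots stand for quark mass terms and quark--gluon operators.

Put $V_\mu=z^\nu O_{\nu\mu}$. On the light cone, the part of $V_\mu$
which is not proportional to $z_\mu$ defines the twist-2 transversity
GPDs. Like the dots, it acts as a source in the linear system
(\ref{eom}). Thus $O$ is the sum of a source-driven solution that
vanishes at $z=0$ and a homogeneous solution normalized to $S$. We
keep the latter. The same approximation gives the flat twist-3 pion
distribution amplitude used in \cite{gk09}.

For the homogeneous solution, $V_\mu=z_\mu B+z^2C_\mu$. The identity
$z\cdot V=0$ requires $z\cdot C=-B$, so that
$\partial V_\mu/\partial z_\mu=2B+z\cdot\partial B$. We contract
(\ref{eom}) with $z^\nu$ and use $y=D\cdot z$ as the variable along a
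light ray. This gives $yO=-2B-yB'$ and $O'=B$, that is,
\begin{equation}
y\,O''+2\,O'+y\,O=0 .
\end{equation}
The only solution regular at $y=0$ is $O=S\sin y/y$. The tensor
matrix element which accompanies it is
$O_{\mu\nu}=(D_\mu z_\nu-D_\nu z_\mu)O'/y$. Hence
\begin{equation}\label{gpd}
O=S\int_0^1 du\,e^{-i(u-\ub)y},\qquad
O_{\mu\nu}=-2S\,(D_\mu z_\nu-D_\nu z_\mu)
\int_0^1 du\,u\ub\,e^{-i(u-\ub)y}.
\end{equation}
So this part of the scalar GPD is $S\,\Theta(\xi-|\xb|)/2\xi$, with no
free parameter. For $\xi\to0$ it turns into the known $\delta(x)$ term
of the distribution $e(x)$ \cite{es}.

The matrix element $\langle p'|\bar\psi_\beta\psi_\alpha|p\rangle$ is
$\frac14(O+\frac12\sigma^{\mu\nu}O_{\mu\nu})_{\alpha\beta}$. In
momentum space $z_\nu$ becomes $(i/2)\,\partial/\partial l^\nu$, where
$l$ is the relative momentum of the pair. We integrate the
longitudinal derivative by parts, as in \cite{benfel}, and obtain the
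projector
\begin{equation}\label{Phi}
\Phi=S\Big[1+(u-\ub)\,\Sigma
-u\ub\,\gamma_\perp^\alpha\Dsl\frac{\partial}{\partial l_\perp^\alpha}\Big],
\qquad \Sigma=\frac{[\Dsl,\sla{v}]}{Q^2}.
\end{equation}
The chiral-odd projectors of the outgoing meson, for asymptotic
distribution amplitudes and in the same approximation, are
\cite{benfel,bn}
\begin{equation}\label{Gam}
\Gamma_T=6\tau\tb\, f_V^\perp\,\sla{\epsilon}_V^{\,*}\sla{v},\qquad
\Gamma_L=G\Big[1+(\tau-\tb)\,\Sigma
+\tau\tb\,\gamma_\perp^\alpha\sla{v}\frac{\partial}{\partial k_\perp^\alpha}\Big],
\end{equation}
with $G=-3f_V^\perp m_V(\tau-\tb)$. The tensor decay constant
$f_V^\perp$ has the same sign as the vector one, $f_V$, which we take
positive \cite{bbkt}. The sign of $G$ is checked by the local limit,
$\int d\tau\,G\,(\tau-\tb)\Sigma=-f_V^\perp m_V\Sigma
=\frac12f_V^\perp[\sla{\epsilon}_L,\sla{v}]$, where
$\epsilon_L=v/m_V-2m_VD/Q^2$.

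There are four graphs with one gluon exchange. In the Feynman gauge,
the matrix element of the electromagnetic current for flavor $a$ reads
\begin{equation}\label{master}
\epsilon\cdot J=e\,e_a\,\frac{4\pi\als C_F}{16N_c\,Q^4}
\int d\tau\,du\,\Big[\frac{n_1}{\tb^2\ub}+\frac{n_2}{\tb\ub^2}
+\frac{n_3}{\tau^2u}+\frac{n_4}{\tau u^2}\Big],
\end{equation}
where $\epsilon$ is the photon polarization vector and
\begin{eqnarray}
n_1&=&\Tr\,[\Gamma\,\sla{\epsilon}\,(\Dsl-\tb\sla{v}+\sla{k}_\perp)\,
\gamma^\mu\Phi\gamma_\mu],\qquad
n_2=\Tr\,[\gamma_\mu\Gamma\gamma^\mu\,(\sla{v}-\ub\Dsl+\sla{l}_\perp)\,
\sla{\epsilon}\,\Phi],\nonumber\\
n_3&=&\Tr\,[\Gamma\,\gamma^\mu\Phi\gamma_\mu\,
(\tau\sla{v}-\Dsl+\sla{k}_\perp)\,\sla{\epsilon}\,],\qquad
n_4=\Tr\,[\gamma_\mu\Gamma\gamma^\mu\,\Phi\,\sla{\epsilon}\,
(u\Dsl-\sla{v}+\sla{l}_\perp)].
\end{eqnarray}
The transverse momenta are set to zero after differentiation. The
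denominators contain no terms linear in them.

Signs matter here, so we adopt the conventions of \cite{hermes11}: the
longitudinal polarization vector is $\epsilon=(v+D)/Q$, and the
amplitude for photon helicity $\mu$ is $(-1)^\mu\,\epsilon\cdot J$.
For the twist-2 projectors $\Gamma=f_V\phi(\tau)\sla{v}$ and
$\Phi=2H\Dsl$, Eq.~(\ref{master}) gives
\begin{equation}\label{lt}
e\,e_a\,\frac{4\pi\als C_F}{N_c}\,\frac{f_V}{Q}\,\langle1/\tau\rangle
\int d\xb\,H(\xb,\xi)\Big[\frac1{\xi-\xb-i0}-\frac1{\xi+\xb-i0}\Big].
\end{equation}
This is the known leading twist amplitude \cite{gk06}. In our
convention $\im{\cal M}_L>0$ for the $\rho^0$.

Now we insert (\ref{Phi}) and (\ref{Gam}). Since
$\gamma^\mu\sigma^{\alpha\beta}\gamma_\mu=0$, we have
$\gamma^\mu\Phi\gamma_\mu=4S$, $\gamma^\mu\Gamma_T\gamma_\mu=0$ and
$\gamma^\mu\Gamma_L\gamma_\mu=4G$. For the TT transition,
$\Tr\,[\sla{\epsilon}_V^{\,*}\sla{v}\sla{\epsilon}\Dsl]=2Q^2$, and
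therefore
\begin{equation}\label{nT}
n_1=n_3=48\,\tau\tb\,f_V^\perp S\,Q^2,\qquad n_2=n_4=0 .
\end{equation}
For the LL transition we use $\Dsl\sla{v}=Q^2(1+\Sigma)/2$,
$\sla{v}\Dsl=Q^2(1-\Sigma)/2$ and $\Sigma^2=1$. The three terms of the
projectors give
\begin{eqnarray}\label{nL}
n_1&=&8SGQ\,[\tau-(\tau-\tb)(1+\tb)+2\tau\tb]=16SGQ\,\tb,\nonumber\\
n_2&=&8SGQ\,[u-(u-\ub)(1+\ub)+2u\ub]=16SGQ\,\ub,
\end{eqnarray}
and in the same way $n_3=-16SGQ\,\tau$ and $n_4=-16SGQ\,u$. As a
check, replace $\epsilon$ by $q$. Then $n_1=16SGQ^2\tb$ and
$n_2=-16SGQ^2\ub$, so the first two terms in (\ref{master}) cancel, as
gauge invariance requires.

We combine the graphs by the substitution $\tau\leftrightarrow\tb$,
$u\leftrightarrow\ub$ and include the factor $(-1)^\mu$. The
sigma-term contributions are ${\cal M}_T^\sigma=-A_T$ and
${\cal M}_L^\sigma=-A_L$, where
\begin{equation}\label{A}
A_T=\frac{N}{Q^2}\,I_T,\qquad
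A_L=\frac{2m_V}{Q}\,\frac{N}{Q^2}\,I_L,\qquad
N=e\,\frac{4\pi\als C_F}{N_c}\,f_V^\perp\sum_a e_aC_V^a\,S_a .
\end{equation}
The flavor factors are $C_\rho^u=-C_\rho^d=C_\omega^u=C_\omega^d
=1/\sqrt2$ and $C_\phi^s=1$. In the collinear approximation $I_T$ and
$I_L$ are the integrals of $6\tau\tb/(\tau^2u)$ and
$6(\tb-\tau)/(\tau u)$ over the unit square. All propagators are
spacelike for $0<u<1$, and $\xi$ has dropped out. The new amplitudes
are thus real and independent of $W$.

Both integrals diverge logarithmically at the end points. We treat
them by the MPA prescription of \cite{gk07}: $k_\perp^2$ is kept in
the gluon propagator for the LL transition, and in the gluon and quark
propagators for the TT one. With $c=k_\perp^2/Q^2$ and
$L=\ln(1+1/c)$, we have $I_{T,L}=\langle i_{T,L}\rangle$, where
\begin{eqnarray}\label{iTL}
i_T&=&\int\frac{6\tau\tb\;d\tau\,du}{(\tau+c)(\tau u+c)}
=6\Big[(1+c)\Big(\frac{L^2}{2}-L\Big)+1\Big],\nonumber\\
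i_L&=&\int\frac{6(\tb-\tau)\,d\tau\,du}{\tau u+c}
=6\Big[-\mbox{Li}_2(-1/c)-2(1+c)L+2\Big].
\end{eqnarray}
The average is over the $k_\perp$ profile of the meson wave function.
To get closed formulas we take one profile, independent of $\tau$, and
omit the Sudakov factor.

The signs and the relative size of the two amplitudes are the same for
all nonnegative profiles within narrow limits. To see this, put
$w=1/(1+c)$ and let $H_n=\sum_{j\le n}1/j$. Then $L=\sum w^n/n$,
$L^2/2=\sum H_{n-1}w^n/n$ and
$-\mbox{Li}_2(-1/c)=\mbox{Li}_2(w)+L^2/2$. Equation (\ref{iTL})
becomes
\begin{equation}
i_T=6\sum_{n\ge2}\frac{H_n-1}{n+1}\,w^n,\qquad
i_L=6\sum_{n\ge2}\Big(\frac{H_n}{n}-\frac{2}{n+1}\Big)w^n .
\end{equation}
Apart from the factor $6/n(n+1)$, the coefficients of $i_T-i_L$ are
$n-H_n>0$, and those of $2i_L-i_T$ are $(n+2)H_n-3n$. The last
expression vanishes at $n=2$. Its increment $H_{n+1}+1/(n+1)-2$ is
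positive for $n\ge2$. Therefore $0<i_T/2<i_L<i_T$, and for the
$\rho^0$
\begin{equation}\label{ineq}
A_T>0,\qquad \frac{m_V}{Q}<\frac{A_L}{A_T}<\frac{2m_V}{Q}.
\end{equation}
The sign of $A_T$ also survives the Sudakov factor and any $\tau$
dependence of a wave function which is positive in the impact
parameter $b$. Indeed, the Fourier transform of the two propagators in
$i_T$ is a positive multiple of
$K_0(\sqrt{\tau u}\,Qb)-K_0(\sqrt\tau\,Qb)>0$.

For a Gaussian profile we expand (\ref{iTL}) in $c$ and average term
by term. With $\bar c=\langle k_\perp^2\rangle/Q^2$ and
$\lambda=\gamma_E-\ln\bar c$, the result up to
$O(\bar c^{\,2}\lambda)$ is
\begin{eqnarray}\label{gauss}
I_T&=&6\Big[(1+\bar c)\Big(\frac{\lambda^2}{2}-\lambda
+\frac{\pi^2}{12}\Big)+1-\bar c\Big],\nonumber\\
I_L&=&6\Big[\frac{\lambda^2}{2}-2\lambda+\frac{\pi^2}{4}+2
-\bar c\,(2\lambda+1)\Big].
\end{eqnarray}

\section{Phase difference and cross sections in $\rho^0$ electroproduction}

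In this section, we add the new terms to the twist-2 GPD amplitudes
${\cal M}^0_{L,T}$ of \cite{gol}. The latter are in phase to within
$3^\circ$, so we write ${\cal M}_T^0=r{\cal M}_L^0$ with real $r>0$.
Let $\varphi$ be the phase of the full amplitude
${\cal M}_L={\cal M}_L^0-A_L$. From ${\cal M}_T=r{\cal M}_L^0-A_T$ we
obtain
\begin{equation}\label{t11}
t_{11}=r-X\,e^{-i\varphi},\qquad
X=\frac{A_T-rA_L}{|{\cal M}_L|},\qquad \im t_{11}=X\sin\varphi .
\end{equation}

Three properties follow without a choice of parameters. First,
$\sin\varphi>0$, and by (\ref{ineq}) $X>0$ whenever $r\le Q/2m_V$. For
$r\simeq1.1\gev/Q$ this means $Q^2>1.7\gev^2$. The phase
$\delta_{LT}=\arg t_{11}$ is then positive, as observed. Second, for
Regge-like GPDs ${\cal M}_L\propto\xi^{-\alpha}/Q$ with
$\alpha\simeq1$ and $\xi\propto Q^2/W^2$. Up to logarithms,
\begin{equation}\label{scal}
\re t_{11}\propto\frac1Q,\qquad \im t_{11}\propto\frac{Q}{W^2}.
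\end{equation}
This is the pattern (\ref{fit}). Both parts are of order $1/Q$ at
fixed $\xi$, and the rise appears because the data are taken at fixed
$W$. Third, the $A_{T,L}$ are the same for protons and neutrons. The
HERMES phases on hydrogen and deuterium indeed agree \cite{hermes09}.

To estimate the size, we take from \cite{gk07} the values
$f_\rho^\perp=167\mev$, $\langle k_\perp^2\rangle^{1/2}=0.5\gev$, and
the one-loop $\als$ with three flavors and $\Lambda_{QCD}=220\mev$,
evaluated at $Q^2$. We use $\sigma_{\pi N}=50\mev$, which lies between
the determinations \cite{gls} and \cite{hof}, and $m_q=4.66\mev$ at the
scale $1\gev$. Then $S_u=10.1\gev$ and $N=2.01\,\als\gev^2$.

The modulus of the LL amplitude is taken from experiment,
\begin{equation}
|{\cal M}_L|^2=16\pi(W^2-m^2)\sqrt{\Lambda(W^2,-Q^2,m^2)}\;b_\rho\,\sigma_L,
\qquad \sigma_L=\frac{R\,\sigma}{1+\varepsilon R}.
\end{equation}
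Here $\Lambda$ is the triangle function and $\varepsilon=0.8$. The
slope $b_\rho=6.8\gev^{-2}$, the ratio $R=0.33\,(Q^2/m_V^2)^{0.61}$ and
the cross section $\sigma$ are those of \cite{hermes00}. We average the
two $W$ bins of that measurement and interpolate to $Q^2=3\gev^2$. We
set $\varphi=90^\circ$, so that $r=\re t_{11}$ is given by
(\ref{fit}). This choice corresponds to
$\re{\cal M}_L^0/\im{\cal M}_L^0\simeq0.35$. Substitution in
(\ref{A}), (\ref{gauss}) and (\ref{t11}) gives Table~1.

\begin{table}[h!]
\caption{Sigma-term contribution to $\rho^0$ production at $W=5\gev$
in the forward direction. The HERMES rows are the parametrization
(\ref{fit}).}
\begin{center}
\begin{tabular}{lccc}
\hline
$Q^2\;[{\rm GeV}^2]$ & 2.3 & 3.0 & 4.0\\
\hline
$\sigma\;[\mu{\rm b}]$ (input) & 0.42 & 0.24 & 0.13\\
$|{\cal M}_L|$ & 10.5 & 8.5 & 6.7\\
$I_T$ & 18.2 & 21.4 & 25.3\\
$I_L$ & 12.4 & 14.6 & 17.4\\
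$A_T$ & 5.8 & 4.9 & 4.0\\
$A_L$ & 4.0 & 3.0 & 2.1\\
\hline
$\im t_{11}$, twist 3 ($A_T$ only) & 0.55 & 0.57 & 0.60\\
$\im t_{11}$, $A_T$ and $A_L$ & 0.27 & 0.35 & 0.43\\
$\im t_{11}$, HERMES & 0.52 & 0.59 & 0.68\\
\hline
$\delta_{LT}$, $A_T$ and $A_L$ & $20^\circ$ & $29^\circ$ & $38^\circ$\\
$\delta_{LT}$, HERMES & $35^\circ$ & $43^\circ$ & $51^\circ$\\
\hline
\end{tabular}
\end{center}
\end{table}

The twist-3 term alone is close to the data. The twist-4 term $A_L$ is
not small at these $Q^2$ and lowers $\im t_{11}$ to 50--60\% of
(\ref{fit}). The twist-2 GPDs by themselves give $\im t_{11}\simeq0.03$.

The absolute size is only an estimate. At $Q^2=3\gev^2$, varying
$\langle k_\perp^2\rangle^{1/2}$ from $0.4$ to $0.7\gev$ changes
$\im t_{11}$ by $+28\%$ and $-35\%$. A shift of $\varphi$ by
$\pm20^\circ$ at fixed $\re t_{11}$ changes it by $+7\%$ and $-16\%$.
The sigma term is uncertain by about 20\%. The Sudakov factor would
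reduce $A_T$, and a negative $D$-term, neglected here as in
\cite{gk07}, would add to $A_L$. The source terms in (\ref{eom}) and
corrections of relative order $m_V^2/Q^2$ to each amplitude are not
calculated. Thus we do not claim an accuracy better than a factor of
two.

At the COMPASS energy, $W=9.9\gev$, and for an unchanged
$d\sigma_L/dt$, the amplitude $|{\cal M}_L|$ is larger by a factor 3.9.
The first column of Table~1 then gives $\delta_{LT}\simeq5.5^\circ$,
or $11^\circ$ from $A_T$ alone. The measured $12.9^\circ$ shows the
expected decrease from HERMES. At HERA energies the effect is
negligible, and the H1 value
$\cos\delta_{LT}=0.936\pm0.016\,^{+0.025}_{-0.038}$ \cite{h1} is not
explained. Note that unpolarized SDME involve sums over $t$, the meson
mass and the proton states. By the Cauchy--Schwarz inequality such
sums lower the apparent $\cos\delta_{LT}$, so it gives only an upper
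bound on the phase. This also applies to the COMPASS value
$(19.6\pm0.9\pm3.9)^\circ$ from unpolarized SDME \cite{compass}.

The cross sections are much less affected than the phase. With the
values at $Q^2=3\gev^2$, $\sigma_L$ is changed by the factor
$(1+A_L^2/|{\cal M}_L|^2)^{-1}=0.89$ and $\sigma_T$ by the factor
$0.89\,(1+X^2/r^2)=1.16$. Towards low energies the terms $A_{T,L}^2$
grow in the cross section as $1/W^4$. This is the trend of the CLAS
data \cite{clas} which is missed in \cite{gol}. However, $\xi$ and
$-t$ are too large there for our approximations, and we make no
quantitative claim.

The scalar current also flips the proton helicity. The spinor product
$\bar u(p')u(p)$ has modulus $\sqrt{-t'}$ for flip and $2m$ for
non-flip, where $t'=t-t_{min}$. The flip amplitudes therefore acquire
real terms of modulus $A_{T,L}\sqrt{-t'}/2m$. They shift the
$\sin(\phi-\phi_s)$ moment of the target asymmetry by
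\begin{equation}\label{aut}
|\Delta A_{UT}|=\frac{\sqrt{-t'}}{m}\;
\frac{A_T\,\im{\cal M}_T+\varepsilon A_L\,\im{\cal M}_L}
{|{\cal M}_T|^2+\varepsilon|{\cal M}_L|^2}.
\end{equation}
For $Q^2=2.3\gev^2$ and $-t'=0.13\gev^2$, the forward values in
Table~1 give about 0.2 at $W=5\gev$ and 0.08 at $W=8\gev$. The
asymmetry measured by COMPASS is compatible with zero within much
smaller errors \cite{compassaut}. This is a real difficulty. The flip
amplitudes also contain the poorly known GPD $E$ for gluons and sea
quarks, and the transversity GPD $H_T$ enters them through the sources
in (\ref{eom}) at the same twist. We have not shown that these
compensate (\ref{aut}). If they do not, Table~1 overestimates the
effect. In either case (\ref{aut}) has to be included when $E$ is
extracted from $A_{UT}$.

\section{Pion pole and production of other vector mesons}

The normalization can be compared with an independent process. If the
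unit matrix in $\Phi$ is replaced by $i\gamma_5$, the traces
(\ref{nT}) keep their modulus, because
$|\Tr\,[\sla{\epsilon}_V^{\,*}\sla{v}\sla{\epsilon}\Dsl\gamma_5]|=2Q^2$.
The same graphs and the same integral $I_T$ then give the chiral-odd
part $g^{odd}_{\pi\omega}$ of the $\gamma^*\pi^0\to\omega$ form factor.
In the normalization of \cite{gk14} this amplitude has modulus
$e\,g_{\pi\omega}Q^2/2$. The flavor sum in (\ref{A}) is $S_u/\sqrt2$
for the $\rho^0$. For $\pi^0\to\omega$ it becomes $f_\pi m_\pi^2/4m_q$,
with $f_\pi=131\mev$. For equal $\rho$ and $\omega$ wave functions we
find
\begin{equation}\label{chiral}
A_T=\sqrt2\,e\;\frac{m\,\sigma_{\pi N}}{f_\pi m_\pi^2}\;
Q^2\,|g^{odd}_{\pi\omega}(Q^2)| .
\end{equation}
The coupling $\als$, the quark mass and the end-point regularization
all cancel in this relation.

The three columns of Table~1 correspond to
$|g^{odd}_{\pi\omega}|=0.31$, $0.20$ and $0.12\gev^{-1}$. The full form
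factor, extracted in \cite{gk14} from the pion pole in $\omega$
production, is $0.59$, $0.40$ and $0.25\gev^{-1}$. The $Q^2$
dependences agree, and the chiral-odd part amounts to one half of the
total. So this comparison gives no sign that $I_T$ is overestimated.
The sigma-term amplitude in $\rho^0$ production is the chiral partner
of a contribution to the pion pole, which is known to be large in
$\omega$ production at the same energy.

The flavor dependence is fixed by (\ref{A}). For the $\omega$, the
terms $A_{T,L}$ are reduced by 1/3, as is the gluon contribution, so we
expect a phase comparable to that for the $\rho^0$. For $\rho^+$
production the isoscalar sigma term is absent. For the $\phi$ it is
replaced by the strange one. With $\sigma_s\simeq45\mev$ and
$m_s/m_q\simeq27$ \cite{flag}, the ratio $S_s/S_u$ is about 0.07, and
the phase should be only a few degrees. The preliminary HERMES value
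for the $\phi$, $(33.0\pm7.4)^\circ$ \cite{hermesphi}, would not be
explained if it is confirmed. The beam-polarized $\phi$ SDME measured
by COMPASS \cite{compassphi} can be used to test this prediction.

\section{Conclusion and Summary}

In this paper, we have extended the handbag amplitudes of light vector
meson electroproduction by the terms proportional to the scalar form
factor of the nucleon. The QCD equations of motion fix the
corresponding part of the twist-3 GPD, Eq.~(\ref{gpd}). The lowest
order amplitudes (\ref{A}) are gauge invariant, real and independent
of energy. In the TT amplitude the new term has the same twist as the
one used so far.

These terms give a phase $\delta_{LT}$ with the observed sign and with
$\im t_{11}\propto Q/W^2$, which accounts for the $Q^2$ dependence seen
by HERMES and for the decrease from HERMES to COMPASS. With parameters
taken from other sources, the phase at HERMES is $20^\circ$--$40^\circ$
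instead of $2^\circ$--$3^\circ$, while the cross sections change by
10--15\%. The size relies on the MPA treatment of the end points and
on the Wandzura--Wilczek approximation, and it is uncertain by about a
factor of two.

The small measured $A_{UT}$ asymmetry and the preliminary phase for the
$\phi$ meson are not explained. A joint analysis of $\delta_{LT}$ and
$A_{UT}$ with the transversity source terms is needed. The most direct
test is the $1/W^2$ law (\ref{scal}) for the beam-polarized SDME at
fixed $Q^2$. If it is confirmed, these SDME and the relation
(\ref{chiral}) give access to the nucleon sigma term in meson
electroproduction.

\end{document}
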